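\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}

\numberwithin{equation}{section}

\title[Toeplitz-composition $C^*$-algebras]
{An elementary classification of quotient algebras of
Toeplitz-composition $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite Blaschke product $R$, let $\mathcal{OC}_R$ be the
$C^*$-algebra generated by the Toeplitz operator $T_z$ and the
composition operator $C_R$ modulo the compact operators. Hamada
identified $\mathcal{OC}_R$, decided when it is simple, and classified
the simple ones of degree at least two by the degree of $R$. We give a
short proof of these results which needs no $K$-theory, no structure
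theory of Cuntz-Pimsner algebras and no Kirchberg-Phillips theorem.
The isomorphisms are explicit, and the degree is recovered from one
identity between Fredholm indices.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the open unit disk $\mathbb{D}$, and let
$\mathbb{T}$ be the unit circle. Every analytic self-map $\varphi$ of
$\mathbb{D}$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on
$H^2$. Together with the Toeplitz operator $T_z$ it generates the
Toeplitz-composition $C^*$-algebra $\mathcal{TC}_\varphi$. We are concerned
with the image $\mathcal{OC}_\varphi$ of $\mathcal{TC}_\varphi$ under the
quotient map $\pi$ onto the Calkin algebra.

Kriete, MacCluer and Moorhouse \cite{KMM} described $\mathcal{OC}_\varphi$
for a class of linear fractional maps, and Jury \cite{J} expressed it as a
crossed product for automorphisms of $\mathbb{D}$. Hamada and Watatani
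\cite{HW} treated finite Blaschke products which fix the origin. The
general finite Blaschke product was settled by Hamada. In the following
statement $J_R$ is the Julia set of $R$, and $X_R$ is the Hilbert bimodule
recalled in Section \ref{sect:CP}.

\begin{thm}[Hamada \cite{H}] \label{thm:main}
Let $R$ be a finite Blaschke product of degree $n$.
\begin{enumerate}
\item If $R$ is a M\"obius transformation of finite order $q$, then
$\mathcal{OC}_R\cong C(\mathbb{T})\rtimes\mathbb{Z}/q\mathbb{Z}$. In all
other cases $\mathcal{OC}_R$ is canonically isomorphic to the
Cuntz-Pimsner algebra $\mathcal{O}_{X_R}$.
\item Let $n\geq2$. Then $\mathcal{OC}_R$ is simple exactly when
$J_R=\mathbb{T}$, that is, when the Denjoy-Wolff point of $R$ lies in
$\mathbb{D}$ or is parabolic with two attracting petals. In this case
$\mathcal{OC}_R$ is purely infinite.
\item Among finite Blaschke products of degree at least two, the
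isomorphism class of $\mathcal{OC}_R$ determines $n$. Among those with
$J_R=\mathbb{T}$, it is also determined by $n$.
\end{enumerate}
\end{thm}

In \cite{H}, part (1) rests on Aleksandrov operators, the
Takenaka-Malmquist basis and a uniqueness theorem proved by norm
estimates. Part (2) uses the ideal theory of Cuntz-Pimsner algebras and
the simplicity theorem of Kajiwara and Watatani \cite{KW}. Part (3) uses
Pimsner's six-term exact sequence \cite{Pi}, nuclearity, the Universal
Coefficient Theorem and the Kirchberg-Phillips theorem \cite{Ph}. The
uniqueness and simplicity steps can also be drawn from the general
theorems of Exel and Vershik on covering maps
\cite[Theorems 10.3 and 11.2]{EV}.

In this paper we prove all of Theorem \ref{thm:main} without any of these
results. Besides basic facts on $C^*$-algebras, Toeplitz operators and the
Fredholm index, we quote only the textbook facts on Julia sets in
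Section \ref{sect:dyn}. The proof has four steps.

First, the defining relations are evident on $L^2(\mathbb{T})$, and they
pass to $\mathcal{OC}_R$ because the composition operator commutes with the
projection onto $H^2$ up to rank one. Second, these relations force
evaluation at a point with infinite orbit to have only one state extension.
This gives both uniqueness and pure infiniteness. Third, if
$J_R=\mathbb{T}$, then $R$ is conjugate on $\mathbb{T}$ to $z^n$, and the
conjugacy itself is the required isomorphism. Fourth, we represent the
relations on the tree of preimages of a point. A point of $J_R$ yields a
proper ideal when $J_R\neq\mathbb{T}$. Moreover $N$ isometries whose range
projections sum to $1$ yield a Fredholm index $d$ independent of the point,
and removing the root of the tree gives $d-N=nd-1$. Thus $n-1$ divides
$N-1$, which determines $n$.

Several of the ideas are borrowed. The relations are those of Exel's
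crossed product in the form given in \cite{EV}. Weighted composition
isometries on $L^2(\mathbb{T})$ were studied by Courtney, Muhly and Schmidt
\cite{CMS}. State extensions at aperiodic points are a known route to
uniqueness theorems \cite{AS,BNR}. Averaging over the gauge action goes
back to Cuntz \cite{C}, and our proof of pure infiniteness is a form of
excision \cite{AAP}. When $R(0)=0$, the map $R$ is expanding, and
\cite{HW} already obtained $\mathcal{OC}_R\cong\mathcal{OC}_{z^n}$ from
Shub's conjugacy theorem \cite{S}. We use the classical limit formula for
the conjugacy, which works without expansion. The tree representation is
Pimsner's Fock representation \cite{Pi} localized at a point, and Fredholm
indices were used to distinguish the Cuntz algebras in \cite{PP,PS}. Our
index identity is a direct substitute for the part of Pimsner's sequence
which gives the order of the unit. The full $K$-groups computed in
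\cite{H} are not needed, and we do not recompute them.

\section{Preliminaries}

\subsection{Toeplitz operators and finite Blaschke products}

Let $m$ be the normalized Lebesgue measure on $\mathbb{T}$ and put
$A=C(\mathbb{T})$. We regard $H^2$ as a subspace of $L^2(\mathbb{T})$, with
projection $Q$. For $a\in A$ we write $M_a$ for multiplication by $a$ and
$T_a=QM_a|_{H^2}$. The map $a\mapsto\pi(T_a)$ is injective
\cite[Chapter 7]{D}.

Throughout,
\[
R(z)=\lambda\prod_{k=1}^n\frac{z-z_k}{1-\overline{z_k}z},
\qquad \lambda\in\mathbb{T},\quad z_1,\dots,z_n\in\mathbb{D},
\]
and $R^{\circ k}$ is its $k$-th iterate. Put $e(t)=e^{2\pi it}$ and choose
a continuous $F:\mathbb{R}\to\mathbb{R}$ with $R(e(t))=e(F(t))$. Then
\[
F(t+1)=F(t)+n,\qquad
F'(t)=|R'(e(t))|=\sum_{k=1}^n\frac{1-|z_k|^2}{|e(t)-z_k|^2}>0 .
\]
Define $g_j(t)=F^{-1}(t+j)$ for $j=0,\dots,n-1$. The points $e(g_j(t))$ are
the $n$ preimages of $e(t)$ under $R$. For $a\in A$ set
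\[
\alpha(a)=a\circ R,\qquad L(a)(w)=\frac1n\sum_{R(z)=w}a(z).
\]
Clearly $L(a)\in A$, $L(1)=1$ and $L(a\alpha(b))=L(a)b$.

We need two functions in $A$, namely $r=(|R'|/n)^{1/2}$ and the $n$-th root
$\theta$ of $R$ given by $\theta(e(t))=e(F(t)/n)$. Since
$\theta(e(g_j(t)))=e((t+j)/n)$, the function $\theta$ maps $R^{-1}(w)$
bijectively onto the set of $n$-th roots of $w$. Finite Fourier inversion
on each fiber gives
\begin{equation} \label{eq:fourier}
L(\theta^j)=0\quad(0<|j|<n),\qquad
a=\sum_{j=0}^{n-1}\theta^j\alpha(L(\theta^{-j}a))\quad(a\in A).
\end{equation}

\subsection{Covariant relations}

\begin{defn}
A \emph{representation} of $R$ in a unital $C^*$-algebra $D$ consists of a
unital $*$-homomorphism $\rho:A\to D$ and an element $s\in D$ such that
\[
s\rho(a)=\rho(\alpha(a))s,\qquad s^*\rho(a)s=\rho(L(a))\qquad(a\in A).
\]
It is \emph{covariant} if $1$ is a finite sum of elements
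$\rho(a)ss^*\rho(b)$ with $a,b\in A$.
\end{defn}

\begin{lem} \label{lem:basis}
Let $(\rho,s)$ be a representation of $R$. The elements
$s_j=\rho(\theta^j)s$, $0\leq j<n$, are isometries with mutually orthogonal
ranges. The projection $p=\sum_js_js_j^*$ satisfies
\begin{equation} \label{eq:expand}
p\rho(a)s=\sum_js_j\rho(L(\theta^{-j}a))=\rho(a)s\qquad(a\in A).
\end{equation}
The representation is covariant if and only if $p=1$.
\end{lem}

\begin{proof}
The first two assertions are the two identities in \eqref{eq:fourier}.
By \eqref{eq:expand}, left multiplication by $p$ fixes every
$\rho(a)ss^*\rho(b)$. So covariance implies $p=1$, and the converse is
trivial.
\end{proof}

Let $\mathcal{O}(R)$ be the universal $C^*$-algebra generated by a
covariant representation of $R$. It exists because the generators are a
unitary and an isometry, and covariance is the single relation $p=1$.

\subsection{Cuntz-Pimsner algebras} \label{sect:CP}

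This subsection only translates our notation into that of \cite{H}. The
Hilbert bimodule $X_R$ is $C(\mathbb{T})$ with
\[
a\cdot\xi\cdot b=a\xi\alpha(b),\qquad
\langle\xi,\eta\rangle_A(w)=\sum_{R(z)=w}
\frac{\overline{\xi(z)}\eta(z)}{|R'(z)|}.
\]
Thus $\langle r\xi,r\eta\rangle_A=L(\overline{\xi}\eta)$, and
$\{r\theta^j\}_{j=0}^{n-1}$ is an orthonormal basis of $X_R$ by
\eqref{eq:fourier}. The algebra $\mathcal{O}_{X_R}$ is therefore generated
universally by a unital copy of $A$ and a linear family
$\{S_\xi\}_{\xi\in X_R}$ subject to
\[
aS_\xi b=S_{a\cdot\xi\cdot b},\qquad
S_\xi^*S_\eta=\langle\xi,\eta\rangle_A,\qquad
\sum_jS_{r\theta^j}S_{r\theta^j}^*=1 .
\]
The substitutions $s=S_r$ and $S_{r\xi}=\xi s$ turn these relations and
those of $\mathcal{O}(R)$ into each other. Hence
\begin{equation} \label{eq:CP}
\mathcal{O}(R)\cong\mathcal{O}_{X_R},\qquad a\mapsto a,\quad
r^{-1}s\mapsto S_1,
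\end{equation}
where the subscript $1$ is the constant function.

\subsection{Complex dynamical systems} \label{sect:dyn}

Let $n\geq2$. The Julia set $J_R$ is a non-empty closed subset of
$\mathbb{T}$ with $R^{-1}(J_R)=J_R$. We use two classical facts.

\begin{prop}[{\cite[p.~79]{CG}}] \label{prop:DW}
If the Denjoy-Wolff point of $R$ lies in $\mathbb{D}$, or is a parabolic
fixed point on $\mathbb{T}$ with two attracting petals, then
$J_R=\mathbb{T}$. In the remaining cases it is an attracting fixed point on
$\mathbb{T}$ or a parabolic one with one attracting petal, and $J_R$ is a
Cantor set.
\end{prop}

\begin{prop}[{\cite[Theorem 4.2.5]{B}}] \label{prop:exact}
If an open subset $U$ of the Riemann sphere meets $J_R$, then
$R^{\circ k}(U)\supset J_R$ for all large $k$. In particular, if
$J_R=\mathbb{T}$, every open arc is mapped onto $\mathbb{T}$ by some
iterate of $R$.
\end{prop}

\section{Representations on the Hardy space and on trees}

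\begin{prop} \label{prop:hardy}
The pair $\rho(a)=\pi(T_a)$, $s=\pi(T_rC_R)$ is a covariant representation
of $R$ which generates $\mathcal{OC}_R$, and $\rho$ is injective. If
$R^{\circ q}$ is the identity, then $s^q=1$.
\end{prop}

\begin{proof}
A change of variable gives $\int r^2b\,dm=\int L(b)\,dm$ for $b\in A$. Put
$Cf=f\circ R$ and $S=M_rC$. For $a,f,g\in A$ we get
\[
\langle M_aSf,Sg\rangle=\int r^2a\,\alpha(f\overline g)\,dm
=\int L(a)f\overline g\,dm .
\]
So $S$ extends to an isometry of $L^2(\mathbb{T})$, the operator $C$ is
bounded, and $S^*M_aS=M_{L(a)}$. Obviously $SM_a=M_{\alpha(a)}S$. The
projection $p$ of this representation fixes $M_aS1=ar$ for all $a\in A$, by
\eqref{eq:expand}. Hence $p=1$. If $R^{\circ q}$ is the identity, then
$n=1$ and $S^q=1$ by the chain rule.

For $k\geq0$ the operator $C$ sends $z^k$ and $\overline z^k$ to the
pointwise powers $R^k$ and $\overline R^k$. It therefore restricts to $C_R$
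on $H^2$, and it preserves the space $\overline{H^2}$ of complex
conjugates. Since $(H^2)^\perp\subset\overline{H^2}$ and
$Q\overline{H^2}=\mathbb{C}1$, the commutator $QC-CQ=QC(1-Q)$ has rank at
most one. The same is true of $QM_z-M_zQ$. Thus
$x\mapsto\pi(Qx|_{H^2})$ is a unital $*$-homomorphism of $C^*(M_z,C)$ onto
$\mathcal{OC}_R$. It sends $M_a$ to $\rho(a)$ and $S$ to $s$. As $r$ is
invertible, these elements generate $\mathcal{OC}_R$.
\end{proof}

In particular $A$ embeds in $\mathcal{O}(R)$, and we regard it as a
subalgebra.

We turn to the second representation. Let $\mathcal{H}$ have an orthonormal
basis $\{\delta_\mu\}$ indexed by the finite words $\mu=\mu_1\cdots\mu_k$
in the letters $0,\dots,n-1$, including the empty word $\emptyset$. Put
$g_\mu=g_{\mu_1}\circ\dots\circ g_{\mu_k}$ and $g_\emptyset=\mathrm{id}$.
For $t\in\mathbb{R}$ define
\[
\rho_t(a)\delta_\mu=a(e(g_\mu(t)))\delta_\mu,\qquad
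\sigma\delta_\mu=\frac1{\sqrt n}\sum_j\delta_{j\mu}.
\]
The points $e(g_{j\mu}(t))$, $0\leq j<n$, are the preimages of
$e(g_\mu(t))$, so $(\rho_t,\sigma)$ is a representation of $R$. For each
$\mu$, the $n$ orthonormal vectors $\rho_t(\theta^j)\sigma\delta_\mu$ lie
in the span of the $n$ vectors $\delta_{j\mu}$, and hence span it.
Consequently
\begin{equation} \label{eq:root}
1-\sum_j\rho_t(\theta^j)\sigma\sigma^*\rho_t(\theta^{-j})=p_\emptyset,
\end{equation}
where $p_\emptyset$ is the projection onto $\mathbb{C}\delta_\emptyset$.

Let $\mathcal{B}$ be the $C^*$-algebra of bounded operator-valued functions
on $\mathbb{R}$ generated by the functions $t\mapsto\rho_t(a)$ and the
constant $\sigma$. Let $\mathcal{I}$ be its closed ideal generated by the
constant $p_\emptyset$. By \eqref{eq:root} we have a unital
$*$-homomorphism $\mathcal{O}(R)\to\mathcal{B}/\mathcal{I}$. The isometry
$W_j\delta_\mu=\delta_{\mu j}$ identifies the whole tree with its $j$-th
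branch at the root.

\begin{lem} \label{lem:tree}
\begin{enumerate}
\item Every element of $\mathcal{I}$ is a norm-continuous function whose
values are compact operators.
\item For $x\in\mathcal{B}$, the operator $x(t)W_j-W_jx(g_j(t))$ is compact
for all $t$ and $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The generators of $\mathcal{B}$ and their adjoints are strongly
continuous, so all elements of $\mathcal{B}$ are. For $x,y\in\mathcal{B}$,
the rank-one operator $x(t)p_\emptyset y(t)^*$ is formed from the
continuous vectors $x(t)\delta_\emptyset$ and $y(t)\delta_\emptyset$. Such
functions span a dense subspace of $\mathcal{I}$.

(2) The elements with this property form a closed subalgebra. The
difference is zero for $\rho_t(a)$ and for $\sigma$. For $\sigma^*$ it
vanishes on $\delta_\mu$ whenever $\mu\neq\emptyset$.
\end{proof}

\begin{prop} \label{prop:index}
If $\mathcal{O}(R)$ contains isometries $v_1,\dots,v_N$ with
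$\sum_iv_iv_i^*=1$, then $n-1$ divides $N-1$.
\end{prop}

\begin{proof}
Lift the images of the $v_i$ in $\mathcal{B}/\mathcal{I}$ to
$x_i\in\mathcal{B}$, and consider the row
\[
X(t)=(x_1(t),\dots,x_N(t)):\mathcal{H}^N\to\mathcal{H}.
\]
The row $(v_1,\dots,v_N)$ is unitary. By Lemma \ref{lem:tree}(1),
$X(t)^*X(t)$ and $X(t)X(t)^*$ are compact perturbations of the identity and
are norm-continuous in $t$. In particular $X(t)$ is Fredholm.

Its index is locally constant. Indeed, given $t_0$, choose
$\varepsilon\in(0,1)$ outside the spectra of these two operators at $t_0$.
Near $t_0$, their spectral projections for $[0,\varepsilon)$ are
norm-continuous, and so have constant finite ranks. The two operators have
the same non-zero eigenvalues with the same multiplicities, so the
difference of the ranks is the index of $X(t)$. Since $\mathbb{R}$ is
connected, the index is a constant $d$.

The row $W=(W_0,\dots,W_{n-1}):\mathcal{H}^n\to\mathcal{H}$ is an isometry
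onto $\delta_\emptyset^\perp$ and has index $-1$. Identify
$(\mathcal{H}^n)^N$ with $(\mathcal{H}^N)^n$ by reordering the summands.
Lemma \ref{lem:tree}(2) says that
\[
X(t)\,W^{\oplus N}\equiv W\,\bigoplus_{j=0}^{n-1}X(g_j(t))
\]
modulo compact operators. Taking indices gives $d-N=-1+nd$, that is,
$N-1=-(n-1)d$.
\end{proof}

\section{Uniqueness}

In this section $R$ is not a M\"obius transformation of finite order. Its
iterates are then distinct rational functions. So the set
\[
Z=\{z\in\mathbb{T}\mid R^{\circ k}(z)\neq R^{\circ l}(z)
\text{ whenever }0\leq k<l\}
\]
has countable complement and is dense in $\mathbb{T}$.

We work in $\mathcal{O}(R)$. For a word $\mu$ of length $|\mu|=k$ put
$s_\mu=s_{\mu_1}\cdots s_{\mu_k}$. Then $s_\mu=\theta_\mu s^k$ for a
unimodular $\theta_\mu\in A$. By Lemma \ref{lem:basis}, the $s_\mu$ with
$|\mu|=k$ are isometries whose range projections sum to $1$, and
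$As_j\subset\sum_is_iA$. It follows that the elements $s_\mu as_\nu^*$ with
$a\in A$ span a dense $*$-subalgebra. It also follows that the spaces
\[
B_k=\operatorname{span}\{s_\mu as_\nu^*\mid a\in A,\ |\mu|=|\nu|=k\}
\]
increase with $k$, and that $x\mapsto(s_\mu^*xs_\nu)_{\mu,\nu}$ is a
$*$-isomorphism of $B_k$ onto $M_{n^k}(A)$. Universality provides the gauge
action $\gamma$ of $\mathbb{T}$, which fixes $A$ and satisfies
$\gamma_\lambda(s)=\lambda s$. Its average
$E=\int\gamma_\lambda\,dm(\lambda)$ is a faithful positive map into the
closure of $\bigcup_kB_k$.

\begin{lem} \label{lem:state}
For $z\in Z$, evaluation at $z$ extends from $A$ to exactly one state
$\varphi_z$ of $\mathcal{O}(R)$.
\end{lem}

\begin{proof}
An extension $\varphi$ exists by the Hahn-Banach theorem. The
Cauchy-Schwarz inequality gives $\varphi(axb)=a(z)\varphi(x)b(z)$ for
$a,b\in A$. Since
$s_\mu as_\nu^*=\theta_\mu\alpha^k(a)s^ks^{*l}\overline{\theta_\nu}$ for
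$|\mu|=k$ and $|\nu|=l$, it suffices to determine $\varphi(s^ks^{*l})$.
If $u\in A$ is the coordinate function, then
$\alpha^k(u)s^ks^{*l}=s^kus^{*l}=s^ks^{*l}\alpha^l(u)$. Hence
\begin{equation} \label{eq:offdiag}
\bigl(R^{\circ k}(z)-R^{\circ l}(z)\bigr)\varphi(s^ks^{*l})=0,
\end{equation}
and $\varphi(s^ks^{*l})=0$ for $k\neq l$. Applying $\varphi$ to
$\sum_{|\mu|=k}\theta_\mu s^ks^{*k}\overline{\theta_\mu}=1$ gives
$\varphi(s^ks^{*k})=n^{-k}$.
\end{proof}

\begin{lem} \label{lem:faithful}
Let $x\in\mathcal{O}(R)$. If $\varphi_z(yxy')=0$ for all $z\in Z$ and all
$y,y'\in\mathcal{O}(R)$, then $x=0$.
\end{lem}

\begin{proof}
Such elements form a closed ideal $\mathcal{N}$. It is gauge invariant,
because $\varphi_z\circ\gamma_\lambda=\varphi_z$ by Lemma \ref{lem:state}.
Since $Z$ is dense, $\mathcal{N}\cap A=0$, and taking matrix entries gives
$\mathcal{N}\cap B_k=0$. So the quotient map by $\mathcal{N}$ is isometric
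on each $B_k$, and thus on the closure of their union. For
$x\in\mathcal{N}$, the element $E(x^*x)$ belongs both to this closure and
to $\mathcal{N}$. Therefore $E(x^*x)=0$ and $x=0$.
\end{proof}

\begin{prop} \label{prop:unique}
A unital $*$-homomorphism $\Psi:\mathcal{O}(R)\to D$ which is injective on
$A$ is injective.
\end{prop}

\begin{proof}
For $z\in Z$, extend the character $\Psi(a)\mapsto a(z)$ to a state $\psi$
of $D$. Then $\psi\circ\Psi=\varphi_z$ by Lemma \ref{lem:state}. Hence
every $\varphi_z$ vanishes on the ideal $\ker\Psi$, and
Lemma \ref{lem:faithful} applies.
\end{proof}

\section{Quotient algebra $\mathcal{OC}_R$}

We now prove the three parts of Theorem \ref{thm:main} in turn.

\begin{thm} \label{thm:structure}
If $R$ is a M\"obius transformation of finite order $q$, then
$\mathcal{OC}_R\cong A\rtimes_\alpha\mathbb{Z}/q\mathbb{Z}$. Otherwise
$\mathcal{OC}_R\cong\mathcal{O}(R)\cong\mathcal{O}_{X_R}$, where $\pi(T_a)$
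corresponds to $a$ and $\pi(C_R)$ to $S_1$.
\end{thm}

\begin{proof}
The second assertion follows from Propositions \ref{prop:hardy} and
\ref{prop:unique} and from \eqref{eq:CP}.

In the first case, the element $s$ of Proposition \ref{prop:hardy} is a
unitary which implements $\alpha$, and $s^q=1$. So the crossed product maps
onto $\mathcal{OC}_R$. Suppose $\sum_{k=0}^{q-1}\rho(a_k)s^k=0$. All but
finitely many $z\in\mathbb{T}$ have period exactly $q$. For such $z$, a
state of $\mathcal{OC}_R$ extending evaluation at $z$ vanishes on
$\rho(A)s^k$ for $0<k<q$, by the computation leading to
\eqref{eq:offdiag}. Multiplying the sum on the right by $s^{-l}$ and
applying this state gives $a_l(z)=0$. Thus every $a_l$ is zero.
\end{proof}

From now on $n\geq2$, and we identify $\mathcal{OC}_R$ with
$\mathcal{O}(R)$. Recall that a unital $C^*$-algebra other than
$\mathbb{C}$ is simple and purely infinite precisely when each non-zero
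positive $x$ admits an element $y$ with $y^*xy=1$.

\begin{thm} \label{thm:simple}
If the Denjoy-Wolff point of $R$ lies in $\mathbb{D}$ or is parabolic with
two attracting petals, equivalently if $J_R=\mathbb{T}$, then
$\mathcal{OC}_R$ is simple and purely infinite. Otherwise it is not simple.
\end{thm}

\begin{proof}
The equivalence is Proposition \ref{prop:DW}. Suppose $J_R\neq\mathbb{T}$,
and choose $t$ with $e(t)\in J_R$. By \eqref{eq:root}, the pair
$(\rho_t,\sigma)$ defines a unital $*$-homomorphism of $\mathcal{O}(R)$
into the Calkin algebra of $\mathcal{H}$. All the points $e(g_\mu(t))$ lie
in $J_R$, so its kernel contains every function vanishing on $J_R$. The
kernel is thus a non-zero proper ideal.

Suppose $J_R=\mathbb{T}$, and let $x$ be non-zero and positive. By
Lemma \ref{lem:faithful} and polarization, there are $z\in Z$ and $y$ such
that $b=y^*xy$ satisfies $\varphi_z(b)=1$. For each $i\geq1$ take a
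non-zero $c_i\geq0$ in $A$ supported within distance $1/i$ of $z$. By
Proposition \ref{prop:exact}, $L^{k_i}(c_i^2)$ is strictly positive for
some $k_i$. Put $v_i=c_is^{k_i}L^{k_i}(c_i^2)^{-1/2}$. For $a\in A$,
\[
v_i^*av_i=L^{k_i}(ac_i^2)/L^{k_i}(c_i^2).
\]
So $v_i$ is an isometry. Each value of this function is an average of
values of $a$ on the support of $c_i$, whence $v_i^*av_i\to a(z)1$ in norm.

Choose states $\omega_i$ with $|\omega_i(v_i^*bv_i)-1|=\|v_i^*bv_i-1\|$.
Every weak$^*$ cluster point of the states $\omega_i(v_i^*\,\cdot\,v_i)$
extends evaluation at $z$, and so equals $\varphi_z$ by
Lemma \ref{lem:state}. Hence $\|v_i^*bv_i-1\|\to0$. For large $i$, the
element $y'=yv_i(v_i^*bv_i)^{-1/2}$ is defined and $y'^*xy'=1$.
\end{proof}

Put $P_n(z)=z^n$.

\begin{lem} \label{lem:conj}
If $J_R=\mathbb{T}$, then $h\circ R=P_n\circ h$ on $\mathbb{T}$ for some
homeomorphism $h$ of $\mathbb{T}$.
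\end{lem}

\begin{proof}
The function $F(t)-nt$ is periodic, hence bounded. So $n^{-k}F^{\circ k}$
converges uniformly to a continuous non-decreasing function $G$ with
$G(t+1)=G(t)+1$ and $G\circ F=nG$. Let $t<t'$. By
Proposition \ref{prop:exact}, we have
$F^{\circ k}(t')\geq F^{\circ k}(t)+1$ for some $k$. Applying $G$ gives
$n^kG(t')\geq n^kG(t)+1$. Thus $G$ is strictly increasing, and we may take
$h(e(t))=e(G(t))$.
\end{proof}

\begin{thm} \label{thm:classify}
Let $R_1$ and $R_2$ be finite Blaschke products of degrees
$n_1,n_2\geq2$. If $\mathcal{OC}_{R_1}\cong\mathcal{OC}_{R_2}$, then
$n_1=n_2$. The converse holds when $J_{R_1}=J_{R_2}=\mathbb{T}$. More
precisely, if $R$ has degree $n\geq2$ and $J_R=\mathbb{T}$, there is an
isomorphism $\mathcal{OC}_{P_n}\to\mathcal{OC}_R$ such that
\[
\pi(T_a)\mapsto\pi(T_{a\circ h}),\qquad
\pi(C_{P_n})\mapsto\pi(T_rC_R),
\]
with $h$ as in Lemma \ref{lem:conj}.
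\end{thm}

\begin{proof}
By Lemma \ref{lem:basis}, $\mathcal{OC}_{R_i}$ contains $n_i$ isometries
whose range projections sum to $1$. If the two algebras are isomorphic,
Proposition \ref{prop:index} shows that $n_1-1$ and $n_2-1$ divide each
other. So $n_1=n_2$.

Let $J_R=\mathbb{T}$. The homeomorphism $h$ carries the fibers of $R$
bijectively onto those of $P_n$. Hence the automorphism
$\beta(a)=a\circ h$ of $A$ intertwines the maps $\alpha$ and $L$ of $P_n$
with those of $R$. The definition of covariance depends only on $\rho(A)$
and $s$. Therefore, with $(\rho,s)$ as in Proposition \ref{prop:hardy}, the
pair $(\rho\circ\beta,s)$ is a covariant representation of $P_n$. It is
injective on $A$ and generates $\mathcal{OC}_R$. By
Proposition \ref{prop:unique} it defines an isomorphism of
$\mathcal{O}(P_n)=\mathcal{OC}_{P_n}$ onto $\mathcal{OC}_R$. The formulas
follow because the weight $r$ of $P_n$ is $1$.
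\end{proof}

We close with two of the examples from \cite{H}.

\begin{ex}
For $R(z)=\frac{3z^2+1}{3+z^2}$ we have $R(1)=R'(1)=1$ and $R''(1)=0$, so
$1$ is parabolic with two attracting petals. This map is not expanding on
$\mathbb{T}$. Nevertheless Theorem \ref{thm:classify} gives an explicit
isomorphism $\mathcal{OC}_{P_2}\cong\mathcal{OC}_R$.
\end{ex}

\begin{ex}
For $R(z)=\frac{2z^2+1}{2+z^2}$ we have $R(1)=1$ and $R'(1)=2/3$. The
tree of preimages of any point of $J_R$ gives a non-zero proper ideal of
$\mathcal{OC}_R$. Thus $\mathcal{OC}_R$ is not isomorphic to
$\mathcal{OC}_{P_2}$, although the degrees agree.
\end{ex}

\end{document}
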